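\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{notation*}{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zb}{\overline{\mathbb Z}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Fb}{\overline{\mathbb F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\FP}{FP}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Vect}{Vec}
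\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Tensor categories of prime dimension in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite tensor categories of prime Frobenius-Perron dimension were classified in characteristic zero by Etingof-Gelaki-Nikshych-Ostrik in \cite{EGNO26}, where the case of positive characteristic was left open. We settle it. Over any algebraically closed field, such a category consists of the coherent sheaves on a group scheme of prime order, with associativity twisted by a $3$-cocycle. Moreover, every quasi-Hopf algebra of prime dimension is commutative. The proof rests on an integrality theorem for traces on the Grothendieck ring, which we obtain by extending the cyclic trace formula of Guo-Li-Lu in \cite{GLL} beyond Hopf algebras.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hopf algebras of prime dimension}

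Let $\kk$ be an algebraically closed field and let $p$ be a prime. Kaplansky conjectured in 1975 that a Hopf algebra of dimension $p$ over $\kk$ is commutative and cocommutative. In characteristic zero this was shown by Zhu in \cite{Zhu}. In characteristic $\ell>0$, the case $\ell>p$ is due to Etingof-Gelaki in \cite{EG}, the case $\ell=p$ to Ng-Wang in \cite{NW}, and the general case $\ell\neq p$ to Guo-Li-Lu in \cite{GLL}. Altogether:

\begin{thm}\label{thm:hopf}
(Corollary 1.2 in \cite{GLL}). Over any field, a Hopf algebra of prime dimension is commutative and cocommutative.
\end{thm}

\subsection{Tensor categories of prime dimension}

We use the terminology of \cite{EGNO}. Let $\cC$ be a finite tensor category over $\kk$. Denote by $\Gr$ its Grothendieck ring and by $\FP:\Gr\to\mathbb R$ the Frobenius-Perron dimension. If $P_L$ is the projective cover of a simple object $L$, then the \emph{Frobenius-Perron dimension of} $\cC$ is
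\[
\FP(\cC):=\sum_L \FP(L)\FP(P_L).
\]
The numbers $\FP(L)$ are all integers exactly when $\cC$ is the category $\Rep H$ of finite-dimensional modules over a finite-dimensional quasi-Hopf algebra $H$, see \cite[proposition 2.6]{EO}. In that case $\FP(X)=\dim X$ for each module $X$, and $\FP(\cC)=\dim H$.

The known examples of prime dimension come from group schemes.

\begin{defn}
(See \cite{Gel}). Let $G$ be a finite group scheme over $\kk$ and let $\omega:G^3\to\mathbb G_m$ be a normalized $3$-cocycle. Then $\Coh(G,\omega)$ is the tensor category of finite-dimensional modules over the Hopf algebra $\mathcal O(G)$, with associativity constraint given by $\omega$.
\end{defn}

By Tate-Oort in \cite{TO}, the only group scheme of order $p$ over $\kk$ is $\Z/p$, except in characteristic $p$, where there are also $\mu_p$ and $\alpha_p$. The first gives the semisimple categories $\Vect_{\Z/p}^\omega$ of graded vector spaces. The other two give non-semisimple categories with a single simple object.

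\begin{thm}\label{thm:char0}
(Proven for fusion categories in \cite[corollary 8.30]{ENO}; conjectured in \cite[conjecture 9.14.8]{EGNO}; proven by Etingof-Gelaki-Nikshych-Ostrik in \cite{EGNO26}). If $\kk$ has characteristic zero and $\FP(\cC)=p$, then $\cC\simeq\Vect_{\Z/p}^\omega$ for some $\omega$.
\end{thm}

In \cite[remark 1.2]{EGNO26}, the authors point out that this fails in characteristic $p$, and that they know of no counterexample in any other characteristic. This leaves the following problem.

\begin{question}\label{question}
Does theorem \ref{thm:char0} hold in every characteristic other than $p$? Which categories occur in characteristic $p$?
\end{question}

\subsection{Main result}

We answer both parts of question \ref{question}.

\begin{thm}\label{thm:main}
Let $\cC$ be a finite tensor category over an algebraically closed field of any characteristic, and assume that $\FP(\cC)=p$ is prime. Then there are a group scheme $G$ of order $p$ and a $3$-cocycle $\omega$ such that
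\[
\cC\simeq\Coh(G,\omega)
\]
as tensor categories.
\end{thm}

In particular:

\begin{cor}\label{cor:coprime}
Theorem \ref{thm:char0} holds in every characteristic other than $p$.
\end{cor}

The proof also gives the following statement.

\begin{cor}\label{cor:quasi}
Over any field, a quasi-Hopf algebra of prime dimension is commutative.
\end{cor}

We deduce these results from an integrality theorem. Denote by $\Zb\subset\Qb\subset\mathbb C$ the algebraic integers and the algebraic numbers. Let $E$ run over the simple modules of the algebra $\Gr\otimes\Qb$, with action $\rho_E$ and character $\chi_E$. One of these modules is $\FP$.

\begin{defn}\label{def:admissible}
A family of algebraic numbers $(w_E)_E$ is \emph{admissible} if
\[
\sum_E\sigma(w_E)\,\chi_E(P)\in\Zb
\]
for every projective object $P$ and every $\sigma\in\Gal(\Qb/\Q)$.
\end{defn}

Note that $\sigma$ is applied to the weights only, and not to the characters.

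\begin{thm}\label{thm:integrality}
Let $\ell$ be any prime, and let $H$ be a quasi-Hopf algebra of prime dimension $p$ over $\Fb_\ell$ with at least two simple modules. Then $\Rep H$ has an admissible family such that $p\,w_{\FP}$ is an integer prime to $p$.
\end{thm}

\subsection{Relationship to the proof in characteristic zero}

The proof of theorem \ref{thm:char0} in \cite{EGNO26} passes to the Drinfeld center and constructs a pivotal structure. Modified traces then give an identity between the dimensions of the simple projective objects and their codegrees, which generalize the formal codegrees of Ostrik in \cite{Ost}. That identity is an equality in the ground field. In characteristic $\ell$, it could at best give a congruence modulo $\ell$, whereas the argument needs divisibility by $p$.

Theorem \ref{thm:integrality} supplies this divisibility, without using the center or a pivotal structure. Once it is available, we conclude as in \cite{EGNO26}. Namely, lemma \ref{lem:grading} below follows \cite[lemma 4.3 and proposition 2.1]{EGNO26}, and the norm argument that ends the proof of lemma \ref{lem:admissible} is that of \cite[proposition 4.4]{EGNO26}. We do not assume theorem \ref{thm:char0}, which we recover by specialization.

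\subsection{Relationship to the cyclic trace formula}

Let $H$ be a Hopf algebra over $\Fb_\ell$ of dimension prime to $\ell$. In \cite[theorem 2.1]{GLL}, Guo-Li-Lu equate the Brauer traces of the powers of the canonical tensor of $H\otimes H^*$ with $\dim H$ times Brauer traces of cyclic shifts. Their formula extends one of Kashina-Sommerh\"auser-Zhu in \cite{KSZ}. We take from \cite{GLL} the tensor identity \eqref{eq:array} and the idea of applying it to arbitrary lifts of matrices.

The remainder of their argument relies on the dual Hopf algebra, which has no counterpart for a quasi-Hopf algebra. We replace the canonical tensor by the associativity constraint, viewed as a map of bimodules. We also allow any projective class that is idempotent modulo $\ell$, which covers the case $\ell=p$. Lastly, the congruence for the trace of a cyclic shift of prime order is used in \cite{KSZ,GLL} at the primes dividing the dimension. We use it at all large primes and apply Chebotarev's theorem, in the spirit of Minton's work \cite{Min} on linear recurrences.

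\subsection{Outline}

Section \ref{sec:reduction} shows that theorem \ref{thm:integrality} implies theorem \ref{thm:main} and its corollaries. In section \ref{sec:congruences}, we construct an integer valued trace on projective modules and establish congruences for it. In section \ref{sec:integrality}, we turn these congruences into an admissible family, which proves theorem \ref{thm:integrality}.

\section{Reduction}\label{sec:reduction}

In this section, $\cC$ is a finite tensor category over $\kk$.

\begin{notation*}
The letters $L,M$ run over the simple objects, and an object is denoted in the same way as its class in $\Gr$. We write $X^*$ and ${}^*X$ for the left and right duals, and $[X:L]$ for composition multiplicities. Set
\[
R:=\sum_L\FP(L)\,P_L\in\Gr\otimes\mathbb R\quad\text{and}\quad a:=\sum_L L^*P_L\in\Gr,
\]
so that $\FP(R)=\FP(a)=\FP(\cC)$.
\end{notation*}

The tensor product of a projective object with any object is projective. By adjunction,
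\begin{equation}\label{eq:proj}
X\otimes P_L\cong\bigoplus_M[{}^*X\otimes M:L]\,P_M,\qquad
P_L\otimes X\cong\bigoplus_M[M\otimes X^*:L]\,P_M.
\end{equation}
For $x\in\Gr$, this gives two identities in $\Gr\otimes_\Z\Gr$:
\begin{align}
\sum_L xP_L\otimes L^*&=\sum_L P_L\otimes L^*x,\label{eq:cas1}\\
\sum_L P_Lx\otimes L^*&=\sum_L P_L\otimes x^{**}L^*.\label{eq:cas2}
\end{align}
Applying $\FP$ to the second factors yields
\begin{equation}\label{eq:regular}
xR=Rx=\FP(x)R.
\end{equation}
Hence $R$ acts by zero on every simple module $E\neq\FP$. Moreover, for an object $X$, each eigenvalue of $\rho_E(X)$ is an eigenvalue of left multiplication by $X$ on $\Gr$. Its absolute value is therefore at most $\FP(X)$.

\begin{lem}\label{lem:codegree}
Set $C_E:=\rho_E(a)/\dim E$. Then, for all simple modules $E,E'$,
\begin{equation}\label{eq:orth}
\sum_L\chi_{E'}(P_L)\,\rho_E(L^*)=\delta_{E,E'}\,C_E.
\end{equation}
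The operator $C_E$ is zero or invertible, and its eigenvalues are algebraic integers.
\end{lem}

\begin{proof}
For a linear map $Z:E\to E'$, set
\[
\Psi(Z):=\sum_L\rho_{E'}(P_L)\,Z\,\rho_E(L^*).
\]
By \eqref{eq:cas1}, this is a map of modules. It thus vanishes if $E\neq E'$. If $E=E'$, it is a scalar, and taking traces shows that this scalar is $\Tr(C_EZ)$. Denote by $Z_{ij}$ the matrix units. The $(j,k)$ entry of the left-hand side of \eqref{eq:orth} is $\sum_i\Psi(Z_{ij})_{ik}$, which equals $\delta_{E,E'}(C_E)_{jk}$. This proves \eqref{eq:orth}. It also exhibits $C_E$ as the image of an element of $\Gr\otimes\Zb$, so the eigenvalues of $C_E$ are algebraic integers.

For $E=E'$, equation \eqref{eq:cas2} gives $\Psi(\rho_E(x)Z)=\Psi(Z\rho_E(x^{**}))$ for all $Z$. Consequently
\[
C_E\,\rho_E(x)=\rho_E(x^{**})\,C_E,
\]
and the kernel of $C_E$ is a submodule of $E$.
\end{proof}

\begin{lem}\label{lem:grading}
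(Cf. \cite[lemma 4.3]{EGNO26}). Assume that $\FP(\cC)=p$, and that there is a ring homomorphism $\chi:\Gr\to\mathbb C$ with $\chi\neq\FP$ and $|\chi(a)|=p$. Then $\FP(L)=\FP(P_L)=1$ for all $L$.
\end{lem}

\begin{proof}
Set $\xi(L):=\chi(L)/\FP(L)$, so that $|\xi(L)|\leq1$. In the sum
\[
\chi(a)=\sum_{L,M}[P_L:M]\FP(L)\FP(M)\,\xi(L^*)\xi(M),
\]
the coefficients of the products $\xi(L^*)\xi(M)$ add up to $p$, and the term $L=M=\one$ is positive. Hence $\xi(L^*)\xi(M)=1$ whenever $[P_L:M]\neq0$. It follows that $|\xi(L)|=1$, and that $\xi$ takes the value $\xi(L)$ on all composition factors of $P_L$.

Since $\chi$ is multiplicative, $\xi(L)\xi(L')$ is a convex combination, with positive coefficients, of the values of $\xi$ on the composition factors of $L\otimes L'$. All these values must then equal $\xi(L)\xi(L')$. So the image of $\xi$ is the group of $g$-th roots of unity for some $g\geq2$. For $0<j<g$, the map $L\mapsto\xi(L)^j\FP(L)$ is a ring homomorphism different from $\FP$, and it therefore vanishes on $R$:
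\[
\sum_L\xi(L)^j\FP(L)\FP(P_L)=0.
\]
By Fourier inversion, for each $g$-th root of unity $\gamma$,
\[
\sum_{\xi(L)=\gamma}\FP(L)\FP(P_L)=\frac pg.
\]
The left-hand side is an algebraic integer, so $g=p$. The lemma follows, as $\FP(P_L)\geq\FP(L)\geq1$.
\end{proof}

\begin{lem}\label{lem:admissible}
Let $H$ be a quasi-Hopf algebra of dimension $p$ over $\kk$ with at least two simple modules. Assume that $\Rep H$ has an admissible family with $w_{\FP}=d/p$, where $d\in\Z$ is prime to $p$. Then $H\cong\kk^p$ as an algebra.
\end{lem}

\begin{proof}
For $\sigma\in\Gal(\Qb/\Q)$, set $t_\sigma:=\sum_E\sigma(w_E)\chi_E$ and
\[
z_\sigma:=\sum_L t_\sigma(P_L)\,L^*\in\Gr\otimes\Zb.
\]
By \eqref{eq:orth},
\begin{equation}\label{eq:z}
\rho_E(z_\sigma)=\sigma(w_E)\,C_E.
\end{equation}
In particular, $\FP(z_1)=d$.

As there are at least two simple modules, $P:=P_\one$ has dimension less than $p$. The element $Pz_1$ is a $\Zb$-linear combination of projective classes, so that
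\[
t_1(Pz_1)=\frac{d^2\dim P}{p}+\sum_{E\neq\FP}w_E\,\chi_E(Pz_1)\in\Zb.
\]
Let $v$ be a valuation of $\Qb$ with $v(p)=1$. The first term has valuation $-1$, and each $\chi_E(Pz_1)$ is an algebraic integer. Hence there is $E\neq\FP$ with
\[
v(w_E)\leq-1\quad\text{and}\quad\rho_E(z_1)\neq0.
\]
By \eqref{eq:z} and lemma \ref{lem:codegree}, the operator $C_E$ is invertible. Let $c\neq0$ be one of its eigenvalues. By \eqref{eq:z} again, $\sigma(w_E)c\in\Zb$ for every $\sigma$. The Galois group acts transitively on the valuations above $p$, so $c$ has valuation at least $1$ at each of them. As $c\in\Zb$, we conclude that $c/p$ is a non-zero algebraic integer.

Some conjugate of $c$ therefore has absolute value at least $p$. We replace $E$ by the corresponding conjugate module, which is still different from $\FP$, and so assume that $|c|\geq p$. Now $c\dim E$ is an eigenvalue of $\rho_E(a)$, whence $|c|\dim E\leq p$. Thus $\dim E=1$ and $|\chi_E(a)|=p$. By lemma \ref{lem:grading}, all simple modules are one-dimensional and projective.
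\end{proof}

The case of a single simple module is elementary.

\begin{lem}\label{lem:local}
Let $H$ be a quasi-Hopf algebra of dimension $p$ over $\kk$ with only one simple module. Then $\kk$ has characteristic $p$ and $H\cong\kk[h]/(h^p)$ as an algebra.
\end{lem}

\begin{proof}
The kernel $I$ of the counit is the radical of $H$. The coproduct respects the $I$-adic filtration, and the associator is congruent to $1$ modulo the augmentation ideal of $H^{\otimes3}$. Hence $\operatorname{gr}H$ is a connected graded bialgebra, and so a Hopf algebra. Choose $h\in I\setminus I^2$. Its class $\bar h$ is primitive. It generates a Hopf subalgebra of dimension $j$, where $j\geq2$ is minimal with $\bar h^j=0$. By the Nichols-Zoeller theorem \cite{NZ}, the dimension of a Hopf subalgebra divides $p$, so $j=p$. Hence $1,h,\dots,h^{p-1}$ is a basis of $H$ and $I^p=0$. Finally, the coefficient of $\bar h\otimes\bar h^{p-1}$ in $\Delta(\bar h)^p=0$ is $p$.
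\end{proof}

\begin{prop}\label{prop:reduction}
Theorem \ref{thm:integrality} implies theorem \ref{thm:main} and corollaries \ref{cor:coprime} and \ref{cor:quasi}.
\end{prop}

\begin{proof}
Let $H$ be a quasi-Hopf algebra of dimension $p$ over $\kk$. We claim that $H$ is commutative. By lemma \ref{lem:local}, we may assume that it has at least two simple modules. Write $H$ as the direct sum of a semisimple subalgebra and the radical. Choose a basis consisting of matrix units for the former and of a basis of the latter. The coordinates in this basis of all the quasi-Hopf data, including the inverses of the associator and of the antipode, generate a finitely generated subring of $\kk$. Its quotient by a maximal ideal is a finite field, so we obtain a quasi-Hopf algebra $H'$ of dimension $p$ over some $\Fb_\ell$.

The chosen basis of the radical still spans a nilpotent ideal of $H'$, and the quotient is a product of matrix algebras of the same sizes as before. Theorem \ref{thm:integrality} and lemma \ref{lem:admissible} give $H'\cong(\Fb_\ell)^p$. Hence $H\cong\kk^p$, which proves the claim. Corollary \ref{cor:quasi} follows by extension of scalars.

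Now let $\cC$ be as in theorem \ref{thm:main}. For $\sigma\in\Gal(\Qb/\Q)$, the ring homomorphism $\sigma\circ\FP$ takes the value $p$ on $a$. If it were different from $\FP$, lemma \ref{lem:grading} would give $\FP(L)=1$ for all $L$, and then $\sigma\circ\FP=\FP$ after all. Thus each $\FP(L)$ is a rational integer, and $\cC\simeq\Rep H$ with $\dim H=p$.

Since $H$ is commutative, its associator $\Phi$ is central and its coproduct is coassociative. Denote by $(S,\alpha,\beta)$ the antipode data. The axiom $\sum\Phi^1\beta S(\Phi^2)\alpha\Phi^3=1$ shows that $\alpha$ and $\beta$ are units. Cancelling them in the other antipode axioms shows that $S$ is an ordinary antipode. So $H=\mathcal O(G)$ for a group scheme $G$ of order $p$, and the pentagon axiom says that $\Phi$ is a $3$-cocycle. This proves theorem \ref{thm:main}. In characteristic other than $p$ we have $G=\Z/p$, which gives corollary \ref{cor:coprime}.
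\end{proof}

\section{Congruences}\label{sec:congruences}

From now on, $\kk=\Fb_\ell$, and all vector spaces over $\kk$ are finite-dimensional.

\begin{notation*}
Denote by $\mathcal O$ the ring of integers of the maximal unramified extension of $\Q_\ell$, and fix an embedding $\Qb\subset\Qb_\ell$. The \emph{Brauer trace} $\Br(g)$ of an endomorphism $g$ of a $\kk$-vector space is the sum of the Teichm\"uller lifts of its non-zero eigenvalues, with multiplicities. It is a sum of roots of unity, and so lies in $\mathcal O\cap\Zb$.
\end{notation*}

The first congruence is classical. We need the fact that its modulus does not depend on the size of the matrix.

\begin{lem}\label{lem:lift}
Let $\tilde g$ be a square matrix over $\mathcal O$ with reduction $g$, and let $s\geq1$. Then
\[
\Tr(\tilde g^s)\equiv\Br(g^s)\mod(\ell s).
\]
\end{lem}

\begin{proof}
Let $g_0$ be the diagonal matrix of the Teichm\"uller lifts of the eigenvalues of $g$. Then $\det(1-zg_0)/\det(1-z\tilde g)$ lies in $1+\ell z\,\mathcal O[[z]]$, so its logarithm lies in $\ell\,\mathcal O[[z]]$. The coefficient of $z^s$ in this logarithm is $(\Tr(\tilde g^s)-\Br(g^s))/s$.
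\end{proof}

Consider vector spaces $V,W$ and a linear map $u:V\otimes W\to W\otimes V$. Write $u(v\otimes w)=\sum_iB_iw\otimes A_iv$, with $A_i\in\End V$ and $B_i\in\End W$. For $m,s\geq1$, set
\begin{align*}
\Theta_m&:=\sum_{i_1,\dots,i_m}\Tr(B_{i_1}\cdots B_{i_m})\,A_{i_1}\otimes\cdots\otimes A_{i_m}\in\End(V^{\otimes m}),\\
Q_s&:=\sum_{i_1,\dots,i_s}A_{i_s}\cdots A_{i_1}\otimes B_{i_1}\otimes\cdots\otimes B_{i_s}\in\End(V\otimes W^{\otimes s}).
\end{align*}
Thus $\Theta_m$ is obtained by using $u$ to move $W$ across $m$ copies of $V$, and then taking the partial trace over $W$. Similarly, $Q_s$ moves $V$ across $s$ copies of $W$ and then flips it back to the front. The operator $\Theta_m$ commutes with the cyclic shift
\[
\tau(v_1\otimes\cdots\otimes v_m):=v_2\otimes\cdots\otimes v_m\otimes v_1.
\]

\begin{lem}\label{lem:cyclic}
(Cf. \cite[section 3]{GLL}). If $s\equiv1\mod(m)$, then
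\[
\Br(\tau\,\Theta_m^s)\equiv\Br(Q_s^m)\mod(\ell s).
\]
\end{lem}

\begin{proof}
Lift the $A_i$ and the $B_i$ arbitrarily to matrices over $\mathcal O$. The same formulas define lifts $\tilde\Theta_m$ and $\tilde Q_s$, and $\tilde\Theta_m$ still commutes with $\tau$. We have
\begin{equation}\label{eq:array}
\Tr(\tau\,\tilde\Theta_m^s)=\Tr(\tilde Q_s^m).
\end{equation}
Indeed, since $\Tr(\tau\circ(T_1\otimes\cdots\otimes T_m))=\Tr(T_1\cdots T_m)$, both sides expand to the sum, over all $m\times s$ arrays $(i_{jk})$, of
\[
\Tr\Big(\prod_{j=1}^m\tilde A_{i_{js}}\cdots\tilde A_{i_{j1}}\Big)\cdot\prod_{k=1}^s\Tr(\tilde B_{i_{1k}}\cdots\tilde B_{i_{mk}}).
\]
Both operators in \eqref{eq:array} are $s$-th powers. For the first, $\tau\tilde\Theta_m^s=(\tau\tilde\Theta_m)^s$ because $\tau^s=\tau$. For the second, $\tilde Q_s=\tilde g^s$, where
\[
\tilde g(v\otimes w_1\otimes\cdots\otimes w_s):=\sum_i\tilde A_iv\otimes w_2\otimes\cdots\otimes w_s\otimes\tilde B_iw_1.
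\]
It remains to apply lemma \ref{lem:lift} to $\tau\tilde\Theta_m$ and to $\tilde g^m$.
\end{proof}

For the rest of this section, $H$ is a quasi-Hopf algebra over $\kk$ of any dimension $n$. Denote by $K$ the Grothendieck group of projective $H$-modules. It is a ring, in general without unit. By \eqref{eq:proj}, it is a bimodule over $\Gr$, and the natural map $K\to\Gr$ is a ring homomorphism whose image is an ideal and whose kernel has square zero. Also by \eqref{eq:proj}, the module $H\otimes S$ is free of rank $\dim S$ for every module $S$.

Exact linear endofunctors of $\Rep H$ are given by tensoring over $H$ with bimodules, and their natural transformations are given by bimodule maps. Denote by $M_X$ the bimodule of the functor $X\otimes-$, and by $N_Y$ that of $-\otimes Y$. The associativity constraint gives isomorphisms
\[
\varphi_{X,Y}:M_X\otimes_HN_Y\to N_Y\otimes_HM_X,
\]
natural in $X$ and $Y$. It also identifies $M_{X\otimes X'}$ with $M_X\otimes_HM_{X'}$, and $N_{Y'\otimes Y}$ with $N_Y\otimes_HN_{Y'}$. With these identifications, the pentagon axiom reads
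\begin{equation}\label{eq:pentagon}
\begin{aligned}
\varphi_{X\otimes X',Y}&=(\varphi_{X,Y}\otimes1)(1\otimes\varphi_{X',Y}),\\
\varphi_{X,Y'\otimes Y}&=(1\otimes\varphi_{X,Y'})(\varphi_{X,Y}\otimes1).
\end{aligned}
\end{equation}
For a right module $V$, denote by $F(V)$ the bimodule $H\otimes_\kk V$, where $H$ acts from the left on the first factor and from the right on the second.

\begin{lem}\label{lem:bimodule}
If $X$ is projective, then $M_X$ is a projective bimodule. Moreover, $M_H\cong F(H)$.
\end{lem}

\begin{proof}
We use a standard argument, cf. \cite{AR}. The simple bimodules are the spaces $\Hom_\kk(S,S')$, with $S$ and $S'$ simple modules. The bimodule $M_X$ is projective as a right module, since its functor is exact. Applying $-\otimes_HS$ to a projective bimodule resolution of $M_X$ therefore gives a projective resolution of $X\otimes S$. Hence
\[
\Ext^i_{H\text{-}H}(M_X,\Hom_\kk(S,S'))\cong\Ext^i_H(X\otimes S,S').
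\]
For $i=1$ this vanishes, as $X\otimes S$ is projective. For $i=0$ and $X=H$, it has dimension $\dim S\cdot\dim S'$. So the projective bimodules $M_H$ and $F(H)$ have the same maximal semisimple quotient.
\end{proof}

For a bimodule $N$, set $\langle N\rangle:=N/[H,N]$. Exchanging the factors gives an isomorphism $\langle N_Y\otimes_HM_X\rangle\cong\langle M_X\otimes_HN_Y\rangle$. Composing it with $\langle\varphi_{X,Y}\rangle$, we obtain an automorphism $U_{X,Y}$ of $\langle M_X\otimes_HN_Y\rangle$. Set
\[
T_m(X,Y):=\Br(U_{X,Y}^m).
\]
By naturality, this defines a bilinear map $T_m:K\times K\to\mathcal O$, which we extend $\Z_\ell$-linearly in the second variable. It is periodic in $m$, because $K$ has finite rank and the eigenvalues of $U_{X,Y}$ are roots of unity.

\begin{defn}
A \emph{presentation} of a projective module $X$ is a right module $V$ together with bimodule maps $\iota:M_X\to F(V)$ and $\pi:F(V)\to M_X$ such that $\pi\iota=1$.
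\end{defn}

Presentations exist by lemma \ref{lem:bimodule}. Fix one, and let $Y$ be a module. Since $N_Y\otimes_HF(V)=N_Y\otimes_\kk V$, we can define a linear map $u_Y:V\otimes_\kk N_Y\to N_Y\otimes_\kk V$ by
\[
u_Y(v\otimes w):=(1\otimes\iota)\,\varphi_{X,Y}\big(\pi(1\otimes v)\otimes w\big).
\]
For $h\in H$, it satisfies
\begin{equation}\label{eq:balanced}
u_Y(vh\otimes w)=u_Y(v\otimes hw)\quad\text{and}\quad u_Y(v\otimes wh)=u_Y(v\otimes w)\,h,
\end{equation}
where the last $h$ acts on $V$. Denote by $\Theta_m(Y)$ and $Q_s(Y)$ the operators attached to $u_Y$.

If $V$ and $V'$ are presentations of $X$ and $X'$, then $V\otimes_\kk V'$, with $H$ acting on $V'$, is a presentation of $X\otimes X'$. This is because $F(V)\otimes_HF(V')=F(V\otimes_\kk V')$. By \eqref{eq:pentagon}, the corresponding map $u_Y$ moves $N_Y$ first across $V'$ and then across $V$. In particular, $\Theta_m(Y)$ is the operator $\Theta_1(Y)$ of the presentation $V^{\otimes m}$ of $X^{\otimes m}$.

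\begin{lem}\label{lem:operators}
For every presentation $V$ of $X$, the map $Y\mapsto\Theta_m(Y)$ defines a ring homomorphism $K\to\End(V^{\otimes m})$. Furthermore, for $Y$ projective,
\[
\Br(Q_s(Y)^m)=T_m(X,Y^{\otimes s}).
\]
\end{lem}

\begin{proof}
For the first assertion, we may assume that $m=1$. Additivity follows from the naturality of $u_Y$. Consider the composite
\[
(1\otimes u_{Y'})(u_Y\otimes1):V\otimes_\kk N_Y\otimes_\kk N_{Y'}\to N_Y\otimes_\kk N_{Y'}\otimes_\kk V.
\]
Its partial trace over $N_Y\otimes_\kk N_{Y'}$ is $\Theta_1(Y')\Theta_1(Y)$. By \eqref{eq:balanced}, the composite factors through the quotient $V\otimes_\kk(N_Y\otimes_HN_{Y'})$ of its source. By cyclicity, the partial trace may therefore be computed on $N_Y\otimes_HN_{Y'}$. The map induced there is $u_{Y'\otimes Y}$, by \eqref{eq:pentagon} and $\pi\iota=1$. Hence $\Theta_1(Y')\Theta_1(Y)=\Theta_1(Y'\otimes Y)$.

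For the second assertion, let $N=N_{Y^{\otimes s}}$ be the $s$-fold tensor power of $N_Y$ over $H$. By \eqref{eq:balanced}, the operator $Q_s(Y)$ vanishes on the kernel of the projection to $V\otimes_HN$. It thus has the same non-zero eigenvalues, with multiplicities, as the endomorphism that it induces on $V\otimes_HN$. By \eqref{eq:pentagon}, that endomorphism is $u_{Y^{\otimes s}}$ followed by the exchange of the factors. The map $v\otimes w\mapsto(1\otimes v)\otimes w$ identifies $V\otimes_HN$ with $\langle F(V)\otimes_HN\rangle$, and the endomorphism becomes
\[
\langle\iota\otimes1\rangle\circ U_{X,Y^{\otimes s}}\circ\langle\pi\otimes1\rangle.
\]
As $\pi\iota=1$, its non-zero eigenvalues are those of $U_{X,Y^{\otimes s}}$.
\end{proof}

\begin{prop}\label{prop:trace}
Assume that the image of $K$ in $\Gr/\ell\Gr$ contains an idempotent $\bar y\neq0,1$. Then there is an additive map $t:K\to\Z$ with the following properties.
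\begin{enumerate}
\item For all $x,x'\in K$, one has $t(xx')=t(x'x)$.
\item Let $x$ be the class of a projective module. There are algebraic integers $\nu_r$, indexed by the primes $r\neq\ell$ and taking only finitely many values, such that $t(x^r)\equiv\nu_r$ modulo every prime ideal of $\Zb$ above $r$.
\item $0<t(H)<n$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a preimage of $\bar y$ in the finite ring $K/\ell K$. Some power of it is idempotent. After adding multiples of $\ell$ to its coordinates, we obtain a projective module $Y$ whose class $y\in K$ maps to $\bar y$ and satisfies $y^2\equiv y\mod(\ell K)$. By the binomial theorem and induction on $j$,
\[
y^{\ell^{j+1}}\equiv y^{\ell^j}\mod(\ell^{j+1}K).
\]
So the powers $y^{\ell^j}$ converge to an element $y_\infty\in K\otimes\Z_\ell$.

Let $V$ be a presentation of a projective module $X$ of class $x$, and let $m$ be prime to $\ell$. By lemma \ref{lem:operators}, the operator $\Theta_m(Y)$ is idempotent. Denote its image by $V_m$. For $s=\ell^j\equiv1\mod(m)$, lemmas \ref{lem:cyclic} and \ref{lem:operators} give
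\[
\Br(\tau|V_m)\equiv T_m(x,y^s)\mod(\ell^{j+1}).
\]
Letting $j$ tend to infinity, we obtain
\begin{equation}\label{eq:formula}
\Br(\tau|V_m)=T_m(x,y_\infty).
\end{equation}
Define $t(x):=T_1(x,y_\infty)$. This is additive in $x$. By \eqref{eq:formula}, it equals $\dim V_1$ for every presentation of $X$, so $t$ takes integer values. Applying this to the presentation $V^{\otimes m}$ of $X^{\otimes m}$ gives $t(x^m)=\dim V_m$.

For (1), we may assume that $x$ and $x'$ are classes of projective modules, with presentations $V$ and $V'$. The operator $\Theta_1(Y)$ of $V\otimes V'$ is $\sum_{i,j}\Tr(B_iB'_j)\,A_i\otimes A'_j$. The flip conjugates it to the operator of $V'\otimes V$, so the two have the same rank.

For (2), set $\nu_r:=\Br(\tau|V_r)$. This is a sum of $t(x^r)$ roots of unity of order dividing $r$, each of which is congruent to $1$ modulo every prime ideal above $r$. By \eqref{eq:formula} and the periodicity of $T_m$, the $\nu_r$ take only finitely many values.

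For (3), use the presentation $V=H$ of $X=H$ given by lemma \ref{lem:bimodule}, in which $\iota$ and $\pi$ are isomorphisms. We have to show that the idempotent $\Theta:=\Theta_1(Y)\in\End_\kk(H)$ is neither $0$ nor $1$. The counit $H\to\one$ induces a surjection of bimodules $F(H)\to M_\one=H$. It has the form $h\otimes v\mapsto hbv$, for some $b\in H$ with $HbH=H$. Write $u_Y(v\otimes w)=\sum w'\otimes v'$. Since $\varphi$ is natural and $\varphi_{\one,Y}$ is the identity,
\begin{equation}\label{eq:counit}
\sum w'\,bv'=bv\,w\quad\text{in }N_Y.
\end{equation}

For a module $S$, define $\lambda_S\in H^*$ by $\lambda_S(v):=\Tr(bv|S)$. Then $\lambda_S(\Theta v)$ is the trace of the endomorphism
\[
w\otimes z\mapsto\sum w'\otimes bv'z
\]
of $N_Y\otimes_\kk S$. By \eqref{eq:balanced}, this endomorphism factors through the quotient $N_Y\otimes_HS=S\otimes Y$. By \eqref{eq:counit}, it induces multiplication by $bv$ on that quotient. Thus
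\[
\lambda_S\circ\Theta=\lambda_{S\otimes Y}.
\]
As $HbH=H$, the element $b$ acts by a non-zero operator on each simple module. Since $H$ surjects onto $\prod_L\End_\kk(L)$, the functionals $\lambda_L$ are linearly independent. Hence $\lambda$ embeds $\Gr\otimes\kk$ in $H^*$, and the transpose of $\Theta$ restricts to right multiplication by $\bar y$. The latter is neither $0$ nor $1$.
\end{proof}

\section{Integrality}\label{sec:integrality}

Let $H$ be as in theorem \ref{thm:integrality}, and denote by $J$ the image of $K$ in $\Gr/\ell\Gr$. We construct the admissible family in two ways, according to whether or not proposition \ref{prop:trace} applies. The second construction is needed only when $\ell=p$.

\begin{lem}\label{lem:general}
Assume that $J$ contains an idempotent other than $0$ and $1$. Then there is an admissible family with $w_{\FP}=d/p$, for an integer $0<d<p$.
\end{lem}

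\begin{proof}
Extend the map $t$ of proposition \ref{prop:trace} linearly to the algebra $B:=K\otimes\Qb$. The map $B\to\Gr\otimes\Qb$ has nilpotent kernel, and its image is an ideal. So the simple $B$-modules with non-zero action are the modules $E$ that are not annihilated by $B$. For each of them, choose a primitive idempotent $e_E\in B$ with $\chi_E(e_E)=1$, and set $w_E:=t(e_E)$. For the other $E$, set $w_E:=0$.

Every idempotent $e\in B$ is a sum of orthogonal primitive idempotents. Each of these has the form $xx'$, with $x,x'\in B$ and $x'x=e_E$ for some $E$. Property (1) of $t$ therefore gives
\begin{equation}\label{eq:idempotent}
t(e)=\sum_Ew_E\,\chi_E(e).
\end{equation}
The class of $H$ divided by $p$ is an idempotent of $B$, and its image in $\Gr\otimes\Qb$ is $R/p$. Hence $w_{\FP}=t(H)/p$, which has the required form by property (3).

It remains to prove admissibility. Let $x$ be the class of a projective module and let $\sigma\in\Gal(\Qb/\Q)$. Consider the Jordan decomposition
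\[
x=\sum_{\lambda\neq0}\lambda\,e_\lambda+x_0
\]
in $B$, where the $e_\lambda$ are orthogonal idempotents and $x_0$ is nilpotent and commutes with them. Choose a Galois number field that contains the eigenvalues $\lambda$ and the coordinates of the $e_\lambda$. By Chebotarev's theorem, for infinitely many primes $r$ there is a prime ideal $\mathfrak r$ of $\Zb$ above $r$ whose Frobenius automorphism on this field is the restriction of $\sigma$. For $r$ large, the coordinates of $x_0$ and of the $e_\lambda$ are integral at $\mathfrak r$, and $x_0^r=0$. Since $r$ divides $\binom ri$ for $0<i<r$, we get
\[
t(x^r)\equiv\sum_\lambda\lambda^r\,t(e_\lambda)\equiv\sum_\lambda\sigma(\lambda)\,t(e_\lambda)\mod(\mathfrak r).
\]
By property (2), one and the same algebraic integer $\nu$ is congruent to $t(x^r)$ for infinitely many of these $r$. A non-zero algebraic number has positive valuation above only finitely many primes, so
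\[
\sum_\lambda\sigma(\lambda)\,t(e_\lambda)=\nu\in\Zb.
\]
The numbers $\chi_E(e_\lambda)$ are rational integers, and $\chi_E(x)=\sum_\lambda\lambda\,\chi_E(e_\lambda)$. By \eqref{eq:idempotent}, the last equation can thus be written as
\[
\sum_Ew_E\,\sigma(\chi_E(x))=\nu.
\]
Applying $\sigma^{-1}$ shows that $\sum_E\sigma^{-1}(w_E)\chi_E(x)\in\Zb$. As $\sigma$ was arbitrary, the family is admissible.
\end{proof}

In the remaining case, we compare the trace of the regular representation of $\Gr$ with a multiple of the dimension. A similar congruence is used by Zhen-Liu-Yu in \cite{ZLY}.

\begin{lem}\label{lem:special}
Assume that $J$ contains no idempotent other than $0$ and $1$. Let $q$ be the number of simple $H$-modules, so that $2\leq q\leq p$. Then there is an admissible family with $w_{\FP}=(1-q)/p$.
\end{lem}

\begin{proof}
Suppose that $\ell\neq p$. By \eqref{eq:regular}, the element $R/p$ would be an idempotent of $J$ that acts with rank one on the $q$-dimensional space $\Gr/\ell\Gr$. This contradicts the assumption, so $\ell=p$.

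In the finite ring $\Gr/p\Gr$, every element has an idempotent power. For the class of $P_\one$, this power is non-zero, because $0<\dim P_\one<p$. It thus equals $1$, and the ideal $J$ is the whole ring. Consequently, every element of $\Gr/p\Gr$ is a unit or is nilpotent. For $x\in\Gr$, the element $x-\FP(x)$ is not a unit modulo $p$, so it is nilpotent modulo $p$.

Denote by $m_E$ the multiplicity of $E$ in the left regular module $\Gr\otimes\Qb$. Taking the trace of left multiplication by $x$ gives
\[
\sum_Em_E\,\chi_E(x)\equiv q\FP(x)\mod(p),
\]
where both sides are rational integers. For $x=R$, equation \eqref{eq:regular} shows that this trace is $p$, so that $m_{\FP}=1$. Set $w_{\FP}:=(1-q)/p$, and $w_E:=m_E/p$ for $E\neq\FP$. These numbers are rational, and $\sum_Ew_E\chi_E$ is integer valued on $\Gr$. They therefore form an admissible family.
\end{proof}

Neither the integer $d$ of lemma \ref{lem:general} nor the integer $1-q$ of lemma \ref{lem:special} is divisible by $p$. This establishes theorem \ref{thm:integrality}. Theorem \ref{thm:main} and its corollaries now follow from proposition \ref{prop:reduction}.

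\end{document}
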